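\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\D}{\mathcal D}
\newcommand{\R}{\mathcal R}
\newcommand{\Q}{\mathcal Q}
\newcommand{\co}{\mathcal O}
\newcommand{\sd}{\mathcal{SD}}
\newcommand{\one}{\mathbf 1}
\newcommand{\hf}{\tfrac12}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title[Anti-involutions on the super circle $S^{1|N}$]
{Anti-involutions of differential operators on the super circle $S^{1|N}$}
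\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify up to conjugacy all anti-involutions of the superalgebra of
differential operators on the super circle $S^{1|N}$. Here $N$ is
arbitrary, and no gradation is required to be preserved. There are three
classes for $N=0$, five for $N=1$ and nine for every $N\ge3$. For $N=2$
there are eight classes together with an uncountable family, which we
parametrize by means of a Lagrangian adelic Grassmannian. For $N\ge2$ the
anti-involutions preserving the principal gradation form six classes under
graded conjugacy. The main step is a normal form for invertible hermitian
matrices of differential operators.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Differential operators on the circle give rise, after a central extension,
to the algebra $\mathcal W_{1+\infty}$ of conformal field theory. Its
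quasifinite modules were studied by Kac and Radul \cite{KR}, and those of
its analogue on the super circle $S^{1|1}$ in \cite{AFMO}. These algebras
are infinite-dimensional relatives of the general linear Lie
(super)algebras. As in finite dimensions, the other classical series are
cut out by anti-involutions of the underlying associative algebra.

Kac, Wang and Yan \cite{KWY} showed that on the circle the anti-involutions
preserving the principal gradation form two conjugacy classes. Cheng and
Wang \cite[Theorem~3.1]{CW} solved the same problem on $S^{1|1}$, where
they found five families, and they raised the case of $S^{1|N}$ as the last
of their open questions. Classifications have since been obtained for
matrix differential operators \cite{BL}, for the algebras $W_{\infty,p}$
\cite{GL} and for matrix quantum pseudodifferential operators \cite{BB}.
All of these results assume that a principal gradation is preserved. That
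assumption turns the problem into one about polynomials in the single
operator $t\partial_t$.

In this paper we remove both the assumption on the gradation and the
restriction to $N=1$. Section~\ref{sect_setup} introduces the superalgebra
$\sd_N$ of differential operators on $S^{1|N}$ and, more generally, the
superalgebra $\D_{m|n}$ of supermatrix differential operators. In
Section~\ref{sect_invol} we classify all anti-involutions of $\D_{m|n}$ up
to conjugacy (Theorem~\ref{th_main}). For $\sd_N$ the number of classes is
three if $N=0$, five if $N=1$ and nine if $N\ge3$. For $N=2$, and only
then, it is infinite.

The passage from anti-involutions to hermitian forms is classical, cf.\
\cite{Kn,Ra}, and was used for conformal algebras in \cite{BKL}. The
difficulty is to classify the forms, because the ring of differential
operators has continuous families of non-free projective modules
\cite{CH1,BW}. In Section~\ref{sect_herm} we prove that an invertible
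hermitian matrix of differential operators is congruent to a matrix of
functions, except in one case of size two. This is a hermitian counterpart
of the theorems of Webber and Stafford \cite{We,St} on the freeness of
projective modules of rank at least two. A single isotropic vector suffices
for our argument, so no stable range condition as in \cite{MKV} is needed.

The exceptional case is settled in Section~\ref{sect_exc}, using a
Lagrangian version of Wilson's adelic Grassmannian \cite{Wi}. It accounts
for the behavior at $N=2$. The exception is caused by anisotropy, as in
Parimala's examples over a real polynomial ring \cite{Pa}.

In Section~\ref{sect_graded} we return to the setting of \cite{CW}. The
anti-involutions of $\sd_N$ preserving the principal gradation form six
classes under graded conjugacy if $N\ge2$, and four if $N=1$.
Section~\ref{sect_subalg} describes the fixed Lie subalgebras and compares
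our lists with the five families of \cite{CW}. We end with some questions.

{\bf Notation.} Algebras and their maps are over $\C$. We write $R^\times$
for the units of a ring $R$, $\one_k$ for the identity matrix of size $k$,
$X^\top$ for the transpose, and $X\oplus Y$ for a block diagonal matrix.
Divisors are taken on $\C^\times$.

\section{Superalgebra $\sd_N$ of differential operators on $S^{1|N}$}
\label{sect_setup}

This section fixes notation and collects the module theory that we need.
Its lemmas are essentially known, and we include short proofs.

\subsection{The superalgebras $\sd_N$ and $\D_{m|n}$}

Put $D=t\partial_t$, so that $Dt=t(D+1)$, and let
\[
\co=\C[t,t^{-1}],\qquad K=\C(t),\qquad \D=\co[D],\qquad \R=K[D].
\]
The ring $\D$ is a hereditary Noetherian domain with center $\C$, and $\R$
is its Ore localization at $\co\setminus\{0\}$ \cite{MR}. The ring $\R$ is
left and right Euclidean with respect to the order $\ord$ of an operator.
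We denote its skew field of fractions by $\Q$. We have
$\D^\times=\co^\times=\C^\times t^{\Z}$ and $\R^\times=K^\times$.

An automorphism $\vp$ or anti-automorphism $\tau$ of $\D$ preserves the
units, and hence $\co$. Since $\co$ is its own centralizer, these maps are
exactly
\begin{equation}\label{eq_aut}
\vp:\ t\mapsto at^\ep,\ D\mapsto \ep D+f;\qquad
\tau:\ t\mapsto at^\ep,\ D\mapsto -\ep D+f,
\end{equation}
where $a\in\C^\times$, $\ep=\pm1$ and $f\in\co$. They extend to $\R$ and
$\Q$ and preserve the order. We apply them to matrices entrywise.

Let $\D_{m|n}$ ($m+n\ge1$) be the associative superalgebra of
$(m|n)\times(m|n)$ supermatrices over $\D$. Let $\sd_N$ be the tensor
product of $\D$ with the Clifford superalgebra generated by $\theta_i$ and
$\partial_{\theta_i}$, $1\le i\le N$. This Clifford superalgebra is the
full endomorphism algebra of the Grassmann algebra on the $\theta_i$. Thus
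\[
\sd_0=\D_{1|0},\qquad \sd_N\cong\D_{k|k}\quad(N\ge1,\ k=2^{N-1}).
\]
Automorphisms of a superalgebra are understood to preserve parity. An
{\em anti-involution} is a parity-preserving linear map $\sigma$ with
$\sigma^2=1$ and $\sigma(XY)=(-1)^{|X||Y|}\sigma(Y)\sigma(X)$. Its
{\em conjugates} are the maps $\Phi\sigma\Phi^{-1}$, where $\Phi$ is an
automorphism.

\subsection{Determinants and lattices}

The leading coefficient extends to a homomorphism $\Q^\times\to K^\times$.
Composing it with the Dieudonn\'e determinant gives a homomorphism
\[
\det:GL_k(\R)\longrightarrow K^\times,
\]
which is trivial on elementary matrices and is the usual determinant on
$GL_k(K)$. By the Euclidean algorithm, $GL_k(\R)$ is generated by
elementary matrices and diagonal matrices over $K$. Checking on these
generators gives $\det\vp(G)=\vp(\det G)$ and
$\det\tau(G)^\top=\tau(\det G)$.

Modules will be right modules. Let $T$ be a finitely generated $\D$-module
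with $T\otimes_\D\R=0$. By Kashiwara's theorem \cite[Theorem~1.6.1]{HTT},
$T$ is a finite direct sum $\bigoplus\delta_\la^{n_\la}$, where the modules
$\delta_\la=\D/(t-\la)\D$, $\la\in\C^\times$, are simple, pairwise
non-isomorphic, and have only scalar endomorphisms. Put
$\dv T=\sum n_\la[\la]$. For $0\ne f\in\co$ we have $\dv(\D/f\D)=\dv f$,
and every effective divisor arises in this way. Therefore
\begin{equation}\label{eq_tors}
\text{$T$ is cyclic, and is determined up to isomorphism by $\dv T$.}
\end{equation}

A {\em lattice} of rank $k$ is a finitely generated $\D$-submodule $L$ of a
module $U\cong\R^k$ with $L\R=U$. Clearing denominators gives
\begin{equation}\label{eq_sandwich}
f\D^k\subset L\subset f^{-1}\D^k\quad\text{for some }0\ne f\in\co,
\end{equation}
so $L$ is projective. If $\ell$ is a direct summand of $U$, then
$L\cap\ell$ and $L/(L\cap\ell)$ are lattices in $\ell$ and $U/\ell$. Hence
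$L\cap\ell$ is a direct summand of $L$. For lattices $L,L'$ in $U$ put
\[
[L:L']=\dv\bigl(L/(L\cap L')\bigr)-\dv\bigl(L'/(L\cap L')\bigr).
\]
Then $[L:L'']=[L:L']+[L':L'']$.

\begin{lem}[cf.\ \cite{SK}]\label{lem_det}
For a lattice $L\subset\R^k$ and $G\in GL_k(\R)$ we have
$[L:G(L)]=\dv\det G$. In particular, if $G$ has entries in $\D$, then
$G\in GL_k(\D)$ if and only if $\det G\in\co^\times$.
\end{lem}

\begin{proof}
Since $[G(L):G(L')]=[L:L']$, the left side does not depend on $L$. It is
therefore a homomorphism in $G$. It vanishes on elementary matrices, which
are commutators. For diagonal matrices the formula is clear with $L=\D^k$.
\end{proof}

Let $\co_\la=\C[[t-\la]]$ and $K_\la=\C((t-\la))$. A {\em family} of rank
$k$ is a collection $V=(V_\la)_{\la\in\C^\times}$ of $\C$-subspaces
$V_\la\subset K_\la^k$ such that, for some $0\ne f\in\co$, we have
$f\co_\la^k\subset V_\la\subset f^{-1}\co_\la^k$ for all $\la$. For a
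lattice $L\subset\R^k$ let $V_\la(L)$ be the span of the vectors
$x(\alpha)$, where the column of operators $x\in L$ is applied to
$\alpha\in\co_\la$. The following is the correspondence of Cannings and
Holland \cite{CH1}; for higher rank see also \cite{BN}.

\begin{lem}\label{lem_CH}
The map $L\mapsto V(L)$ is a bijection from lattices in $\R^k$ to families
of rank $k$. It preserves inclusions in both directions.
\end{lem}

\begin{proof}
Fix $f$ and put $T=f^{-1}\D^k/f\D^k$. The space
$\delta_\mu\otimes_\D\co_\la$ is $\C$ for $\mu=\la$ and zero otherwise. So
the multiplicity space of $\delta_\la$ in the semisimple module $T$ is
$T\otimes_\D\co_\la=f^{-1}\co_\la^k/f\co_\la^k$. Submodules of $T$
correspond to collections of subspaces of the multiplicity spaces. For $L$
as in \eqref{eq_sandwich}, these subspaces are the $V_\la(L)/f\co_\la^k$.
\end{proof}

\begin{lem}[cf.\ \cite{CH2,We}]\label{lem_free}
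A lattice of rank one which has a non-scalar automorphism is free. Every
lattice of rank two is free.
\end{lem}

\begin{proof}
An automorphism of a lattice $I\subset\R$ is left multiplication by some
$q\in K^\times$, and $\dv q=[I:qI]=0$. If $q\notin\C$, then $q=at^j$ with
$j\ne0$, so $q-q(\la)$ is a local parameter at every $\la$. As $V_\la(I)$
is stable under $q$, it is an $\co_\la$-module. Hence there is
$g\in K^\times$ with $V_\la(I)=g\co_\la$ for all $\la$, and $I=g\D$ by
Lemma~\ref{lem_CH}.

A lattice of rank two is isomorphic to $I\oplus I'$ for lattices
$I\subset\D\subset I'$ in $\R$. Choose $g,g'\in\co$ with $\dv g=[\D:I]$ and
$\dv g'=[I':\D]$. After replacing $I$ by $g'I$ and $I'$ by $g^{-1}I'$, we
have $\D/I\cong I'/\D$ by \eqref{eq_tors}. Schanuel's lemma gives
$I\oplus I'\cong\D^2$.
\end{proof}

\section{Anti-involutions of $\D_{m|n}$ and $\sd_N$}\label{sect_invol}

In this section we state the classification and deduce it from a normal
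form for hermitian matrices. We use four anti-automorphisms of $\D$:
\begin{align*}
\tau_+&:\ t\mapsto t,\ \ D\mapsto-D, &
\tau_-&:\ t\mapsto -t,\ \ D\mapsto-D,\\
\tau_0&:\ t\mapsto t^{-1},\ \ D\mapsto D, &
\tau_1&:\ t\mapsto t^{-1},\ \ D\mapsto D+\hf.
\end{align*}
Given any anti-automorphism $\tau$, write $\bar x=\tau(x)$, and
$X^*=\tau(X)^\top$ for a matrix $X$. For an even or odd unit $H$ of
$\D_{m|n}$ define
\[
\sigma_{\tau,H}(X)=H^{-1}X^\dagger H,\qquad\text{where}\quad
\begin{pmatrix}a&b\\c&d\end{pmatrix}^{\dagger}
=\begin{pmatrix}a^*&-c^*\\b^*&d^*\end{pmatrix}.
\]
Let $B_k=\diag(1,\dots,1,t)$, of size $k$. For $u\in\co^\times$ and even
$k\ge0$ let
\[
J_k(u)=\begin{pmatrix}0&\one_{k/2}\\u^{-1}\one_{k/2}&0\end{pmatrix}.
\]

\begin{thm}\label{th_main}
The maps $\sigma_{\tau,H}$ listed below are anti-involutions of
$\D_{m|n}$. Up to conjugacy, every anti-involution of $\D_{m|n}$ occurs in
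exactly one entry.
\[
\begin{array}{c|c|l|l}
 &\tau&H&\text{condition}\\ \hline
1)&\tau_+&\one_m\oplus J_n(-1)& n\text{ even}\\
2)&\tau_+&B_m\oplus J_n(-1)& m,n\text{ even},\ m>0\\
3)&\tau_-&\one_m\oplus t\one_n& \text{none}\\
4)&\tau_0&\one_m\oplus J_n(-1)& n\text{ even}\\
5)&\tau_1&J_m(t)\oplus J_n(-t)& m,n\text{ even}\\ \hline
6)&\tau_+&J_{2m}(1)& m=n\\
7)&\tau_-&J_{2m}(1)& m=n\\
8)&\tau_0&J_{2m}(1)& m=n\\
9)&\tau_1&J_{2m}(t)& m=n
\end{array}
\]
The list is to be read with two conventions.
\begin{itemize}
\item[(a)] If $m\ne n$, it also contains the entries $1')$, $2')$, $4')$
obtained from $1)$, $2)$, $4)$ by interchanging the roles of the two blocks.
\item[(b)] If the block $B$ in $2)$ or $2')$ has size two, it is replaced
by an arbitrary $H_0=H_0^*\in GL_2(\D)$ with
$\det H_0\in t(\co^\times)^2$. This entry then consists of the uncountably
many conjugacy classes determined in Theorem~\ref{th_exc}.
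\end{itemize}
\end{thm}

\begin{cor}\label{cor_count}
The conjugacy classes of anti-involutions of $\sd_N$ are as follows.
\begin{itemize}
\item For $N=0$, the three classes $1)$, $3)$, $4)$.
\item For $N=1$, the five classes $3)$, $6)$, $7)$, $8)$, $9)$.
\item For $N=2$, the eight classes other than $2)$, and the uncountable
family of Theorem~\ref{th_exc}.
\item For $N\ge3$, the nine classes $1)$--$9)$.
\end{itemize}
\end{cor}

The proof of Theorem~\ref{th_main} begins with three lemmas. The first one
also follows from the description of the Picard group of $\D$ in \cite{CH2}.

\begin{lem}\label{lem_SN}
Every automorphism $\Phi$ of $\D_{m|n}$ has the form
$X\mapsto G^{-1}\vp(X)G$, where $\vp$ is an automorphism of $\D$ and $G$ is
an even or odd unit.
\end{lem}

\begin{proof}
Let $r=m+n$, let $e_{ij}$ be the matrix units, and put
$I=\Phi(e_{11})\D^r$. Then $\D^r\cong I^r$, so $I$ is a lattice of rank
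one. Its endomorphism algebra is $\Phi(e_{11}\D_{m|n}e_{11})\cong\D$, which
has non-scalar units. By Lemma~\ref{lem_free}, $I=x\D$ for some $x$.

The vectors $\Phi(e_{i1})x$ form a basis of $\D^r$. Let $G^{-1}$ be the
matrix with these columns. Then $X\mapsto G\Phi(X)G^{-1}$ fixes every
$e_{ij}$, so it comes from an automorphism $\vp$ of their centralizer $\D$.
Both $\Phi$ and $\vp$ commute with conjugation by
$S=\one_m\oplus(-\one_n)$. Hence $SGS=\gamma G$ with $\gamma\in\C$, and
$\gamma^2=1$.
\end{proof}

We keep the notation $S$. The map $\dagger$ satisfies
$(XY)^\dagger=(-1)^{|X||Y|}Y^\dagger X^\dagger$. For an even or odd unit
$G$ we have
\begin{equation}\label{eq_dagger}
(GXG^{-1})^\dagger=(G^\dagger)^{-1}X^\dagger G^\dagger,\qquad
X^{\dagger\dagger}=S\tau^2(X)S.
\end{equation}
Call $(\tau,u,H)$ a {\em datum} if $u\in\co^\times$, $H$ is an even or odd
unit, and
\begin{equation}\label{eq_datum}
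\tau^2(x)=u^{-1}xu\quad(x\in\D),\qquad \bar uu=1,\qquad H^\dagger=HuS.
\end{equation}

\begin{lem}\label{lem_data}
The anti-involutions of $\D_{m|n}$ are the maps $\sigma_{\tau,H}$ attached
to data. The data which define conjugates of $\sigma_{\tau,H}$ are exactly
those of the form
\begin{equation}\label{eq_moves}
\begin{gathered}
\tau'(x)=c\,(\vp\tau\vp^{-1})(x)\,c^{-1},\qquad
H'=G^\dagger\,c\,\vp(H)\,G,\\
u'=(-1)^{|G|}\vp(u)\,\tau'(c)\,c^{-1}.
\end{gathered}
\end{equation}
Here $c\in\co^\times$, the conjugating automorphism is
$X\mapsto G^{-1}\vp(X)G$, and $\dagger$ is formed with $\tau'$.
\end{lem}

\begin{proof}
An anti-involution differs by an automorphism from the map $\dagger$ formed
with $\tau_+$. By Lemma~\ref{lem_SN} it equals some $\sigma_{\tau,H}$. By
\eqref{eq_dagger},
\[
\sigma_{\tau,H}^2(X)=Z\tau^2(X)Z^{-1},\qquad Z=H^{-1}H^\dagger S.
\]
If this map is the identity, then $Z$ commutes with all $e_{ij}$, so
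$Z=u\in\co^\times$. Thus $\sigma_{\tau,H}^2=1$ is equivalent to the first
and third conditions in \eqref{eq_datum}. Applying $\dagger$ to the third
gives the second.

Evaluation on the $e_{ij}$ also shows that
$\sigma_{\tau,H}=\sigma_{\tau',H'}$ if and only if $H'=cH$ and
$\tau'=c\,\tau(\cdot)\,c^{-1}$ for some $c\in\co^\times$. Conjugation by
$\vp$ replaces $(\tau,H)$ by $(\vp\tau\vp^{-1},\vp(H))$. By
\eqref{eq_dagger}, conjugation by $X\mapsto G^{-1}XG$ replaces $H$ by
$G^\dagger HG$. By the last equation of \eqref{eq_datum}, these three
operations replace $u$ by $u\bar cc^{-1}$, $\vp(u)$ and $(-1)^{|G|}u$,
respectively.
\end{proof}

\begin{lem}\label{lem_tau}
Every anti-involution is conjugate to one whose datum has $(\tau,u)$ among
\begin{equation}\label{eq_pairs}
(\tau_+,\pm1),\qquad(\tau_-,\pm1),\qquad(\tau_0,\pm1),\qquad(\tau_1,\pm t).
\end{equation}
The conjugacy class determines this $\tau$ and the parity of $H$.
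\end{lem}

\begin{proof}
Write $\tau$ as in \eqref{eq_aut} and let $u\in\C^\times t^j$. Then
$\tau^2(t)=t$ and $\tau^2(D)=D+j$.

If $\ep=1$, then $a=\pm1$ and $\bar f-f=j$. Comparing constant terms gives
$j=0$. In the generators $t$ and $D-f/2$ the map $\tau$ is $\tau_\pm$.

If $\ep=-1$, then $f+\bar f=j$. In the generators $t'=t/\sqrt a$ and
$D'=D+f/2$ we have $\tau(t')=t'^{-1}$ and $\tau(D')=D'+j/2$. Taking
$c=t'^{\,i}$ in \eqref{eq_moves} changes $j$ to $j-2i$, so we reach
$\tau_0$ or $\tau_1$. In all cases \eqref{eq_datum} now determines $u$ up
to sign.

The operations \eqref{eq_moves} preserve the parity of $H$. They also
preserve the number of points of $\C^\times$ fixed by $\tau|_\co$, which is
infinite for $\tau_+$, zero for $\tau_-$, and two for $\tau_0$ and
$\tau_1$. Finally they preserve $j$ modulo $2$, which separates $\tau_0$
from $\tau_1$.
\end{proof}

We record three special cases of \eqref{eq_moves} which do not change
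$\tau$.
\begin{itemize}
\item[(A)] If $m=n$, the odd unit $G=\Pi:=J_{2m}(1)$ changes $u$ to $-u$.
\item[(B)] If $\tau=\tau_\pm$, take $c=t$, $\vp(t)=t$ and $\vp(D)=D+\hf$.
This changes $H$ to $t\vp(H)$ and $u$ to $\pm u$.
\item[(C)] If $\tau=\tau_1$, the automorphism $\vp(t)=-t$, $\vp(D)=D$
changes $u$ to $-u$.
\end{itemize}

\subsection{The case when $H$ is odd}

\begin{prop}\label{prop_odd}
The anti-involutions with $H$ odd form the four classes $6)$--$9)$.
\end{prop}

\begin{proof}
An odd unit exists only if $m=n$. By (A) we may assume that $u=1$ or $u=t$.
For $H=\left(\begin{smallmatrix}0&b\\c&0\end{smallmatrix}\right)$ the last
condition in \eqref{eq_datum} says that $b^*=cu$. With
$G=\one_m\oplus b^{-1}$ we get $G^\dagger HG=J_{2m}(u)$. The four classes
are distinct by Lemma~\ref{lem_tau}.
\end{proof}

\subsection{The case when $H$ is even}

Call a square matrix $F$ {\em $u$-hermitian} if $F^*=Fu$. We say that $F$
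and $G^*FG$ are {\em congruent} over a ring $R$ if $G\in GL_k(R)$. For
$H=H_0\oplus H_1$, the last condition in \eqref{eq_datum} says that $H_0$
is $u$-hermitian and $H_1$ is $(-u)$-hermitian. The next theorem is proved
in Section~\ref{sect_herm}.

\begin{thm}\label{th_herm}
Let $(\tau,u)$ be as in \eqref{eq_pairs}, and let $F\in GL_k(\D)$ be
$u$-hermitian. Exclude the case when $(\tau,u)=(\tau_+,1)$, $k=2$ and
$\det F\in t(\co^\times)^2$. Then $F$ is congruent over $\D$ to one of the
following {\em standard} matrices.
\[
\begin{array}{l|l}
(\tau,u)&\text{standard matrices}\\ \hline
(\tau_+,1)&\one_k,\ B_k\\
(\tau_-,1),\ (\tau_0,1)&\one_k\\
(\tau_-,-1)&t\one_k\\
(\tau_+,-1),\ (\tau_0,-1),\ (\tau_1,\pm t)&J_k(u)
\end{array}
\]
In the last row $k$ is necessarily even.
\end{thm}

\begin{prop}\label{prop_even}
Up to conjugacy, an anti-involution with $H$ even occurs in exactly one of
the entries $1)$--$5)$, $1')$, $2')$, $4')$.
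\end{prop}

\begin{proof}
By (A), (B) and (C) we may assume that $u=1$ or $u=t$, unless $m\ne n$ and
$\tau$ is $\tau_+$ or $\tau_0$. In the latter situation there are no odd
units, and $\tau(c)c^{-1}$ has the value $1$ at $t=1$. So $u=\pm1$ is then
an invariant of the conjugacy class, by \eqref{eq_moves}. The value $u=-1$
leads to the primed entries by the argument below, with the blocks
interchanged.

Let $u=1$ or $u=t$, and apply Theorem~\ref{th_herm} to $H_0$ and $H_1$. For
$\tau_-$, $\tau_0$ and $\tau_1$ we obtain $3)$, $4)$ and $5)$. For $\tau_+$
we obtain $H_1=J_n(-1)$, and it remains to consider the class of $\det H_0$
in $\co^\times/(\co^\times)^2=\{1,t\}$.

If $m$ is odd, operation (B) changes this class, so we reach $1)$. If $m$
is even, we reach $1)$ or $2)$ according to the class. In this case the
class is an invariant. Indeed, if $\tau=\tau'=\tau_+$ and $u=u'=1$ in
\eqref{eq_moves}, then $G=G_0\oplus G_1$ is even, and
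$\det H_0'=(\det G_0)^2c^m\vp(\det H_0)$.
\end{proof}

Every entry of the list satisfies \eqref{eq_datum}, with $u=t$ in $5)$ and
$9)$, $u=-1$ in the primed entries, and $u=1$ otherwise. So
Theorem~\ref{th_main} follows from Lemmas~\ref{lem_data} and \ref{lem_tau}
and Propositions~\ref{prop_odd} and \ref{prop_even}, once
Theorems~\ref{th_herm} and \ref{th_exc} are proved.

\section{Hermitian matrices of differential operators}\label{sect_herm}

In this section we prove Theorem~\ref{th_herm}. We first find a congruence
with rational coefficients, and then compare lattices.

Fix $(\tau,u)$ as in \eqref{eq_pairs}. A {\em form} on a module $L$ over
$R=\D$, $\R$ or $\Q$ is a biadditive map $h:L\times L\to R$ with
\[
h(xa,yb)=\bar a\,h(x,y)\,b,\qquad \overline{h(x,y)}=h(y,x)\,u.
\]
It is {\em unimodular} if $L$ is finitely generated projective and
$x\mapsto h(x,\cdot)$ is a bijection onto the dual module. Unimodular forms
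on $R^k$ are given by $h(x,y)=x^*Fy$ with $F\in GL_k(R)$ $u$-hermitian, and
isometry corresponds to congruence.

For a finitely generated projective module $I$, the {\em hyperbolic module}
$\HH(I)=I\oplus I'$ is the sum of two totally isotropic submodules which
are put in duality by $h$. Up to isometry it depends only on the
isomorphism class of $I$. The module $\HH(R)$ has a basis $e,e'$ with Gram
matrix $J_2(u)$. We recall a standard fact, cf.\ \cite[Chapter~I]{Kn}.

\begin{lem}\label{lem_split}
If $I$ is a totally isotropic direct summand of a unimodular module $L$,
then $I^\perp/I$ is unimodular and $L\cong\HH(I)\perp I^\perp/I$.
\end{lem}

\begin{proof}
The form maps $L$ onto the dual of $I$, with kernel $I^\perp$. So $I^\perp$
has a complement $I'$, which is in duality with $I$. Define $\rho:I'\to I$
by $h(\rho x,y)=\hf h(x,y)$ for $x,y\in I'$. Then $(1-\rho)I'$ is totally
isotropic, and $I\oplus(1-\rho)I'\cong\HH(I)$. This unimodular submodule
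splits off, and its orthogonal complement maps isometrically onto
$I^\perp/I$.
\end{proof}

\subsection{The case of rational coefficients}

\begin{prop}\label{prop_rat}
A $u$-hermitian matrix $F\in GL_k(\R)$ is congruent over $\R$ to a matrix
in $GL_k(K)$. If $F\in GL_k(\D)$, then $F$ is congruent over $\R$ to a
standard matrix.
\end{prop}

The first assertion is a version of Harder's theorem on forms over a
polynomial ring, cf.\ \cite{Dj,Kn}. We prove it by Hermite's method of
reduction. Put $\nu(x)=\ord h(x,x)$, with $\ord0=-\infty$.

\begin{lem}\label{lem_hermite}
Let $h$ be a form on a vector space $W\ne0$ over $\Q$, and let $U$ be a
finitely generated $\R$-submodule spanning $W$. Suppose that $\mu\in\Z$ and
$\nu(x)\ge\mu$ for all $0\ne x\in U$. Then there is $0\ne w\in W$ with
$h(U,w)\subset\R$ and $\nu(w)\le-\mu$.
\end{lem}

\begin{proof}
We use induction on $\dim W$. If $\dim W=1$, then $U=x\R$ for some $x$, and
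we take $w=x\,h(x,x)^{-1}$.

Let $\dim W>1$. Increasing $\mu$, we may assume that $\mu=\nu(x)$ for some
$x\in U$. Let $U'$ be the orthogonal projection of $U$ to $x^\perp$. A
nonzero $y'\in U'$ has a preimage $y=y'+xc\in U$ with $c\in\Q$. We may
change $c$ by any element of $\R$, so by division with remainder we may
assume that $\ord c<0$. In the equality
\[
h(y,y)=h(y',y')+\bar c\,h(x,x)\,c
\]
the left side has order at least $\mu$, and the last term has order less
than $\mu$. Hence $\nu(y')\ge\mu$. The induction hypothesis for $U'$ gives
a vector $w\in x^\perp$, and $h(U,w)=h(U',w)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_rat}]
Consider the form $x^*Fy$ on $U=\R^k$. Suppose that there is a nonzero
isotropic vector. It is a multiple of a member of some basis, which is
again isotropic, and Lemma~\ref{lem_split} splits off $\HH(\R)$. If there
is no such vector, Lemma~\ref{lem_hermite} applies with $\mu=0$. The vector
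$w$ lies in $U$ by unimodularity, and $h(w,w)\in K^\times$, so $w\R$ splits
off. By induction $F$ is congruent to some $F'\in GL_k(K)$.

Now let $F\in GL_k(\D)$. By Lemma~\ref{lem_det}, $d=\det F$ lies in
$\co^\times$, and $\bar d=u^kd$. In the last row of the table in
Theorem~\ref{th_herm}, one of the points $\la=\pm1$ is fixed by $\tau|_\co$
and has $u(\la)=-1$. Evaluation at that point shows that $k$ is even. So a
standard matrix of size $k$ exists in all cases.

It remains to classify $F'$ over $K$. By Tsen's theorem, a quadratic form
in three variables over the function field of a complex curve is isotropic.
So a nondegenerate binary form over such a field represents every nonzero
element.

If $(\tau,u)=(\tau_+,1)$, it follows that the symmetric matrix $F'$ is
congruent to $\diag(1,\dots,1,\det F')$. Modulo squares $\det F'$ equals
$d$, and hence $1$ or $t$. If $(\tau,u)=(\tau_+,-1)$, then $F'$ is
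alternating and is congruent to $J_k(-1)$.

In the other cases $K$ is a quadratic extension of the fixed field
$K^\tau$. By Hilbert's Theorem 90, multiplication by one fixed element of
$K^\times$ turns $u$-hermitian matrices over $K$ into hermitian ones. These
are diagonalizable, and the norm $K\to K^\tau$ is onto since it is a binary
form. So any two invertible $u$-hermitian matrices of size $k$ over $K$ are
congruent.
\end{proof}

\begin{rem}\label{rem_poly}
Lemmas~\ref{lem_split} and \ref{lem_hermite} and the first paragraph of the
last proof remain valid when $K\subset\R\subset\Q$ is replaced by
$\C\subset\C[w]\subset\C(w)$, with $\bar w=-w$ and $u=\pm1$. This gives the
known fact that a matrix $F\in GL_k(\C[w])$ with $F(-w)^\top=uF(w)$ is
congruent over $\C[w]$ to $\one_k$ if $u=1$, and to $J_k(-1)$ if $u=-1$.
\end{rem}

\subsection{The case of an isotropic form}

Let $U$ be a unimodular $\R$-module. For a lattice $L\subset U$ put
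$L^\#=\{x\in U\mid h(x,L)\subset\D\}$. The form identifies $L^\#$ with the
dual of $L$. So $L^\#$ is a lattice, and $L$ is a unimodular $\D$-module if
and only if $L=L^\#$. We then call $L$ {\em self-dual}. An inclusion
between self-dual lattices is an equality.

\begin{prop}\label{prop_iso}
If $U$ contains a nonzero isotropic vector, then any two self-dual lattices
in $U$ are isometric.
\end{prop}

We prove this by two lemmas. Let $L$ be self-dual, let $\ell\subset U$ be
an isotropic direct summand of rank one, and let $L_\ell$ be the image of
$L\cap\ell^\perp$ in $\ell^\perp/\ell$. By Lemma~\ref{lem_split}, the
lattice $L_\ell$ is self-dual and
\begin{equation}\label{eq_reduce}
L\cong\HH(L\cap\ell)\perp L_\ell.
\end{equation}
In both lemmas the point is to choose $\ell$ well.

\begin{lem}\label{lem_hyp}
For every lattice $I$ of rank one, $\HH(I)\cong\HH(\D)$.
\end{lem}

\begin{proof}
We may assume that $\D\subset I\subset\R$. Choose $g\in\co$ with
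$\dv g=[I:\D]$, and replace $I$ by $\bar g^{-1}I$. Then $\D\subset I$ and
$[I:\D]=\dv(g\bar g)$. The matrix
\[
C=\begin{pmatrix}0&g\\-\bar gu^{-1}&0\end{pmatrix}
\]
satisfies $C^*=-Cu$. Hence $x^*Cy$ induces a sesquilinear pairing $b$ on
$T=C^{-1}\D^2/\D^2$, with values in the bimodule $\R/\D$, such that
$\overline{b(x,y)}=-b(y,x)u$. If $x^*Cy\in\D$ for all $y\in C^{-1}\D^2$,
then $x\in\D^2$. So $b$ is nondegenerate.

By \eqref{eq_tors} we have $T\cong I/\D$. We may therefore regard $b$ as a
pairing $I\times I\to\R/\D$ whose radical is exactly $\D$. Since $I$ is a
direct summand of a free module, $b$ lifts to a sesquilinear map
$\beta:I\times I\to\R$. The map $(x,y)\mapsto-\overline{\beta(y,x)}u^{-1}$
is another sesquilinear lift. Replacing $\beta$ by the mean of the two, we
obtain $\overline{\beta(x,y)}=-\beta(y,x)u$.

Put $q=\beta(1,1)$, so that $\bar q=-qu$. Clearing denominators in $x$ and
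$y$ shows that $\beta(x,y)=\bar xqy$. Thus
\begin{equation}\label{eq_radical}
\{y\in I\mid \bar Iqy\subset\D\}=\D.
\end{equation}
Realize $\HH(I)$ as the lattice $L=eI\oplus e'I'$ in $\HH(\R)$, where
$I'=\{y\in\R\mid\bar Iy\subset\D\}$. The vector $z=e+e'q$ has
$h(z,z)=q+\bar qu^{-1}=0$. For $\ell=z\R$ we have $\ell^\perp=\ell$, and
\eqref{eq_radical} says that $L\cap\ell=z\D$. Now apply \eqref{eq_reduce}.
\end{proof}

The choice of $\ell$ in the next proof is modeled on Eichler's
transformations.

\begin{lem}\label{lem_exchange}
If $M$ and $M'$ are self-dual lattices in the same unimodular $\R$-module
$W$, then $M\perp\HH(\D)\cong M'\perp\HH(\D)$.
\end{lem}

\begin{proof}
By \eqref{eq_tors} there is $v\in M'$ whose class generates
$M'/(M\cap M')$. Consider the lattice $L=M\perp\HH(\D)$ in
$W\perp\HH(\R)$, and put
\[
c=-\hf h(v,v)\in\D,\qquad z=v+e+e'c,\qquad \ell=z\R.
\]
Then $h(z,z)=h(v,v)+c+\bar cu^{-1}=0$. For $x\in W$ put
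$j(x)=x-e'h(v,x)$. We have $\ell^\perp=j(W)\oplus\ell$, and $j$ induces an
isometry from $W$ onto $\ell^\perp/\ell$.

Given $x\in M'$, choose $a\in\D$ with $x+va\in M$. Since $h(v,x)\in\D$,
\[
j(x)+za=(x+va)+ea+e'\bigl(ca-h(v,x)\bigr)\in L.
\]
So $j$ maps $M'$ into $L_\ell$. Both lattices are self-dual, and hence
$L_\ell\cong M'$. The lemma follows from \eqref{eq_reduce} and
Lemma~\ref{lem_hyp}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_iso}]
Let $L,L'$ be self-dual, and fix an isotropic direct summand $\ell$ of rank
one. By \eqref{eq_reduce} and Lemma~\ref{lem_hyp},
$L\cong\HH(\D)\perp L_\ell$ and $L'\cong\HH(\D)\perp L'_\ell$. Apply
Lemma~\ref{lem_exchange} with $W=\ell^\perp/\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_herm}]
By Proposition~\ref{prop_rat}, $F=P^*F'P$ with $F'$ standard and
$P\in GL_k(\R)$. For the form defined by $F'$, the lattices $\D^k$ and
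$P\D^k$ are self-dual, with Gram matrices $F'$ and $F$. For $k\ge2$, every
standard matrix other than $B_2$ has a nonzero isotropic vector in $\C^k$,
and Proposition~\ref{prop_iso} applies. The matrix $B_2$ occurs exactly in
the excluded case.

If $k=1$, then $F=at^j$. For $\tau_0$ we must have $j=0$. For $\tau_\pm$,
congruence by a power of $t$ reduces $j$ to $0$ or $1$, and for $\tau_-$ we
have $u=(-1)^j$. The remaining constant factor is a square.
\end{proof}

\section{The exceptional family of anti-involutions}\label{sect_exc}

In this section $\tau=\tau_+$, $u=1$, $m=2$ and $n$ is even. We determine
when two of the anti-involutions
\begin{equation}\label{eq_exc}
\sigma_{\tau_+,\,H_0\oplus J_n(-1)},\qquad
H_0=H_0^*\in GL_2(\D),\quad\det H_0\in t(\co^\times)^2,
\end{equation}
are conjugate. Entry $2')$ reduces to this case, since
$\D_{m|n}\cong\D_{n|m}$.

Write $B(t)=B_2=\diag(1,t)$, and equip $K_\la^2$ with the symmetric
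bilinear form
\[
\langle v,w\rangle_\la=\Res_{t=\la}\,(v_1w_1+tv_2w_2)\,\frac{dt}t.
\]
Let $\Gr$ be the set of families $V$ of rank two with $V_\la=V_\la^\perp$
for all $\la$. Call two such families {\em equivalent} if one is carried to
the other by a transformation
\begin{equation}\label{eq_equiv}
v(t)\longmapsto t^{-j/2}g(t)\,v(at^\ep),\qquad
g(t)^\top B(t)\,g(t)=t^jB(at^\ep),
\end{equation}
where $a\in\C^\times$, $\ep=\pm1$, $j\in\Z$ and $g\in GL_2(K)$. It maps
$K^2_{a\la^\ep}$ to $K_\la^2$, and the image of a subspace does not depend
on the branch of $t^{-j/2}$ at $\la$.

\begin{thm}\label{th_exc}
Write $H_0=P^*BP$ with $P\in GL_2(\R)$. The assignment
$H_0\mapsto V(P\D^2)$ induces a bijection between the conjugacy classes of
the anti-involutions \eqref{eq_exc} and the equivalence classes in $\Gr$.
There are uncountably many such classes.
\end{thm}

\begin{proof}
The matrix $P$ exists by Proposition~\ref{prop_rat}, and $L=P\D^2$ is
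self-dual for the form $h(x,y)=x^*By$. By Lemma~\ref{lem_free}, every
self-dual lattice arises from some $H_0$ in this way. For $x,y\in\R^2$ and
$\alpha,\beta\in\co_\la$, integration by parts gives
\[
\langle x(\alpha),y(\beta)\rangle_\la
=\Res_{t=\la}\ \alpha\cdot h(x,y)(\beta)\,\frac{dt}t.
\]
By Lemma~\ref{lem_CH}, an element of $\R$ lies in $\D$ if and only if it
preserves every $\co_\la$. So two lattices pair into $\D$ if and only if
their families are orthogonal. It follows that $V(L^\#)=V(L)^\perp$ for
every lattice $L$. Thus $\Gr$ corresponds to the set of self-dual lattices.

Next we solve \eqref{eq_moves} with $\tau=\tau'=\tau_+$ and $u=u'=1$. The
unit $G$ must be even. Write $\vp=\vp_f\psi$, where $\psi(t)=at^\ep$,
$\psi(D)=\ep D$, $\vp_f(t)=t$ and $\vp_f(D)=D+f$. Let $c\in\C^\times t^j$.
Since $\psi$ commutes with $\tau_+$, we get $\tau'(D)=-D+j-2f$. So the
condition is $f=j/2$, that is,
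\[
\vp(x)=t^{-j/2}\,\psi(x)\,t^{j/2}.
\]
The constant factor of $c$ can be absorbed into $G$. By
Theorem~\ref{th_herm} the second block imposes no condition. Hence $H_0$
and $H_0'$ define conjugate anti-involutions if and only if, for some
$a,\ep,j$, the matrix $H_0'$ is congruent over $\D$ to
\[
t^j\vp(H_0)=\vp(P)^*\,t^jB(at^\ep)\,\vp(P).
\]
In terms of the lattices $L$ and $L'$, this says that $L'=g\,\vp(L)$ for
some $g\in GL_2(\R)$ with $g^*Bg=t^jB(at^\ep)$.

Since $-t$ is not a square in $K$, leading terms cannot cancel in
$\bar xx+\bar yty$ for $x,y\in\R$. Thus
\[
\ord(\bar xx+\bar yty)=2\max(\ord x,\ord y).
\]
Applying this to the columns of $g$ shows that $g\in GL_2(K)$. The family
of $g\,\vp(L)$ is then the image of $V(L)$ under \eqref{eq_equiv}. This
proves that the assignment is well defined and bijective.

For $V\in\Gr$ let $\Sigma(V)$ be the finite set of points $\la$ at which
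$V_\la$ is not an $\co_\la$-module. Equivalent families have the same set
$\Sigma$ up to a map $\la\mapsto a\la^{\pm1}$. Every finite set occurs.
Indeed, at each of its points put $z=\log(t/\la)$, so that $dt/t=dz$, and
take
\[
V_\la=\bigl(\C z^{-1}+z\,\C[[z]]\bigr)\oplus\C[[z]].
\]
At all other points take $V_\la=\co_\la^2$. The sets $\{1,\mu\}$ with real
$\mu>1$ now give pairwise inequivalent families.
\end{proof}

\begin{rem}
Here is an explicit example. Put $p=t-1$, $\Delta=D-\hf$ and
$P=\left(\begin{smallmatrix}p&\Delta-p^{-1}\\p&\Delta\end{smallmatrix}\right)$.
Then $\det P=1$, and
\[
H_0=P^*BP=\begin{pmatrix}
(t+1)(t-1)^2&(t^2-1)(D-\hf)-1\\[2pt]
-(D+\hf)(t^2-1)-1&-(D+\hf)(t+1)(D-\hf)
\end{pmatrix}
\]
lies in $GL_2(\D)$ by Lemma~\ref{lem_det}. The projection of $V_1(P\D^2)$
to the first coordinate is $\C(p^{-1}+\hf)+p\co_1$, so $1\in\Sigma$. On the
other hand, for a matrix in $GL_2(\co)$ one can choose $P\in GL_2(K)$, and
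then $\Sigma$ is empty. So this $H_0$ defines an anti-involution of $\sd_2$
which is not conjugate to any $\sigma_{\tau,H}$ with $H$ a matrix of
functions. By Corollary~\ref{cor_count} there is no such anti-involution of
$\sd_N$ for $N\ne2$.
\end{rem}

\section{Anti-involutions of $\sd_N$ preserving the principal gradation}
\label{sect_graded}

Let $N\ge1$ and $k=2^{N-1}$. Extending the definition in \cite{CW}, the
{\em principal gradation} of $\sd_N$ gives $t$, $D$, $\theta_i$ and
$\partial_{\theta_i}$ the weights $1$, $0$, $\hf$ and $-\hf$. We identify
$\sd_N$ with $\D_{k|k}$ by means of the $\co$-basis
$t^{-\lfloor r/2\rfloor}\theta_{i_1}\cdots\theta_{i_r}$ of the functions on
$S^{1|N}$. The even basis vectors have weight $0$ and the odd ones have
weight $\hf$. So the matrix units have weight $0$ in the diagonal blocks,
$-\hf$ in the upper right block, and $\hf$ in the lower left block. A map
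is called {\em graded} if it preserves weights.

\begin{thm}\label{th_graded}
Every graded anti-involution of $\sd_N$ is conjugate by a graded
automorphism to exactly one of the following graded anti-involutions
$\sigma_{\tau,H}$. The last two exist only for $N\ge2$.
\[
\begin{array}{c|c|l|c}
&\tau&H&\text{entry of Theorem \ref{th_main}}\\ \hline
\mathrm{(i)}&\tau_-&\one_k\oplus t\one_k&3)\\
\mathrm{(ii)}&\tau_+&J_{2k}(1)&6)\\
\mathrm{(iii)}&\tau_-&J_{2k}(1)&7)\\
\mathrm{(iv)}&\tau_-&J_{2k}(-1)&7)\\
\mathrm{(v)}&\tau_+&\one_k\oplus tJ_k(-1)&1)\\
\mathrm{(vi)}&\tau_-&J_k(-1)\oplus tJ_k(-1)&3)
\end{array}
\]
\end{thm}

\begin{proof}
Suppose that $\Phi$ in Lemma~\ref{lem_SN} is graded. Then $I=x\D$ is a
graded module, so $xa$ is homogeneous for some $a\ne0$. Comparing top and
bottom components shows that $x$ is homogeneous. Hence $G$ has a definite
weight, and $\vp$ is graded: $\vp(t)\in\C^\times t$ and $\vp(D)\in D+\C$.

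For graded $\tau$ the map $X\mapsto\Pi X^\dagger\Pi$ is graded. Comparing
with this map, we see that the graded anti-involutions are given by the
data for which $\tau$ is graded and $\Pi H$ has a definite weight.
Multiplying $H$ by a power of $t$ and then shifting $D$, we arrange that
this weight is $0$ or $\hf$ and that $\tau=\tau_\ep$ with $\ep=\pm$. Call
such a datum {\em normalized}. It has $u=\pm1$.

If the weight is $0$, then $H$ is odd with blocks in $GL_k(\C[D])$. The
unit $G$ in the proof of Proposition~\ref{prop_odd} has weight $0$ and
brings $H$ to $J_{2k}(u)$.

If the weight is $\hf$, then $H=F_0(D)\oplus tF_1(D+\hf)$ with
$F_i\in GL_k(\C[w])$. Condition \eqref{eq_datum} reads
\[
F_0(-w)^\top=uF_0(w),\qquad F_1(-w)^\top=-\ep uF_1(w).
\]
The unit $G=G_0(D)\oplus G_1(D+\hf)$ replaces $F_i(w)$ by
$G_i(-w)^\top F_i(w)G_i(w)$. By Remark~\ref{rem_poly}, we can make each
$F_i$ equal to $\one_k$ or $J_k(-1)$, according to its sign. The second
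possibility requires $k$ to be even.

So a normalized datum is determined, up to graded conjugacy, by $\ep$, $u$
and the parity of $H$. The first and the last of these are invariants.
Suppose that two normalized data are related by \eqref{eq_moves}, with
$\vp$ graded and $G$ of weight $p/2$. Comparing weights in
$\Pi H'=(\Pi G^\dagger\Pi)\,c\,\vp(\Pi H)\,G$ gives
$c\in\C^\times t^{-p}$. Therefore
\[
u'=(-\ep)^p\,u.
\]
Thus $u$ is an invariant when $\tau=\tau_-$. When $\tau=\tau_+$, the two
values of $u$ are interchanged by the unit
$\left(\begin{smallmatrix}0&t\one_k\\\one_k&0\end{smallmatrix}\right)$ of
weight $\hf$. This leaves the six cases listed. The last column is read off
from $\tau$, the parity of $H$ and, in case (v), the determinant of the
first block.
\end{proof}

\section{Subalgebras of $\sd_N$ fixed by anti-involutions}
\label{sect_subalg}

The elements $X$ with $\sigma_{\tau,H}(X)=-X$ form a Lie superalgebra, and
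conjugate anti-involutions give isomorphic Lie superalgebras. Write
$X=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$. For
$H=H_0\oplus H_1$ the equation $X^\dagger H+HX=0$ becomes
\[
a^*H_0=-H_0a,\qquad d^*H_1=-H_1d,\qquad c=-H_1^{-1}b^*H_0,
\]
which defines a subalgebra of orthosymplectic type. For $H=J_{2m}(u)$ it
becomes
\[
d=-a^*,\qquad b^*=-u^{-1}b,\qquad c^*=cu,
\]
which defines a subalgebra of type $P$.

Let $N=1$, so that $\theta=e_{21}$ and $\partial_\theta=e_{12}$. We use the
notation of \cite[Sections~3 and 4]{CW}. Case (i) of
Theorem~\ref{th_graded} sends $\theta$ to $-t\partial_\theta$, and
represents the family $\sigma_{a,b}$. For $H=J_2(u)$ we have
$\theta\mapsto-u^{-1}\theta$ and $\partial_\theta\mapsto u\partial_\theta$.
So (iii) represents $\sigma_{--,a}$, (iv) represents $\sigma_{-+,a}$, and
(ii) represents both $\sigma_{+-,a}$ and $\sigma_{++,a}$.

\begin{cor}
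The five families of \cite[Theorem~3.1]{CW} form four classes under graded
automorphisms of $\sd_1$, and three classes under all automorphisms. In
particular ${}^{++}\sd\cong{}^{+-}\sd$ as graded Lie superalgebras, and
${}^{-+}\sd\cong{}^{--}\sd$ as Lie superalgebras. There are exactly two
further conjugacy classes of anti-involutions of $\sd_1$, represented by
\begin{align*}
t&\mapsto t^{-1},& D&\mapsto D,&
\theta&\mapsto-\theta,& \partial_\theta&\mapsto\partial_\theta;\\
t&\mapsto t^{-1},& D&\mapsto D-\hf+\theta\partial_\theta,&
\theta&\mapsto-t^{-1}\theta,& \partial_\theta&\mapsto t\partial_\theta.
\end{align*}
\end{cor}

\begin{proof}
Combine Theorem~\ref{th_graded} with Corollary~\ref{cor_count}. The two
displayed maps are the entries $8)$ and $9)$ for $m=n=1$.
\end{proof}

\section{Conclusion and discussion}

We have determined the conjugacy classes of all anti-involutions of
$\D_{m|n}$, and the graded conjugacy classes of the graded anti-involutions
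of $\sd_N$. This settles the classification part of the question on
$S^{1|N}$ in \cite{CW}. The following problems are not treated here.

\begin{enumerate}
\item Extend the quasifiniteness criteria and the Howe dualities of
\cite{CW} to the six graded subalgebras given by Theorem~\ref{th_graded}.
\item Do non-conjugate anti-involutions of $\sd_N$ always have
non-isomorphic fixed Lie superalgebras? For $N=2$ a positive answer would
give a continuous family of Lie superalgebras of orthosymplectic type.
\item Classify the conjugate-linear anti-involutions, which govern
unitarity. Definite forms exist there in every rank, so families like that
of Section~\ref{sect_exc} may occur for other values of $N$.
\end{enumerate}

\begin{thebibliography}{AFMO}

\bibitem[AFMO]{AFMO} H.~Awata, M.~Fukuma, Y.~Matsuo and S.~Odake,
{\em Quasifinite highest weight modules over the super $W_{1+\infty}$
algebra}, Comm. Math. Phys. {\bf 170} (1995), 151--179.

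\bibitem[BB]{BB} K.~Batistelli and C.~Boyallian, {\em Lie subalgebras of
the matrix quantum pseudo differential operators}, arXiv:1603.05956.

\bibitem[BN]{BN} D.~Ben-Zvi and T.~Nevins, {\em $\D$-bundles and integrable
hierarchies}, arXiv:math/0603720.

\bibitem[BW]{BW} Yu.~Berest and G.~Wilson, {\em Differential operators on
an affine curve: ideal classes and Picard groups}, arXiv:0810.0223.

\bibitem[BKL]{BKL} C.~Boyallian, V.~Kac and J.~Liberati, {\em On the
classification of subalgebras of $\mathrm{Cend}_N$ and $gc_N$}, J. Algebra
{\bf 260} (2003), 32--63.

\bibitem[BL]{BL} C.~Boyallian and J.~Liberati, {\em Classical Lie
subalgebras of the Lie algebra of matrix differential operators on the
circle}, J. Math. Phys. {\bf 42} (2001), 3735--3753.

\bibitem[CH1]{CH1} R.~Cannings and M.~Holland, {\em Right ideals of rings
of differential operators}, J. Algebra {\bf 167} (1994), 116--141.

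\bibitem[CH2]{CH2} R.~Cannings and M.~Holland, {\em \'Etale covers,
bimodules and differential operators}, Math. Z. {\bf 216} (1994), 179--194.

\bibitem[CW]{CW} S.-J.~Cheng and W.~Wang, {\em Lie subalgebras of
differential operators on the super circle}, Publ. Res. Inst. Math. Sci.
{\bf 39} (2003), 545--600; arXiv:math/0103092.

\bibitem[Dj]{Dj} D.~\v Z.~Djokovi\'c, {\em Hermitian matrices over
polynomial rings}, J. Algebra {\bf 43} (1976), 359--374.

\bibitem[GL]{GL} J.~Garc\'ia and J.~Liberati, {\em Quasifinite
representations of classical Lie subalgebras of $W_{\infty,p}$},
arXiv:1207.1151.

\bibitem[HTT]{HTT} R.~Hotta, K.~Takeuchi and T.~Tanisaki, {\em $D$-modules,
perverse sheaves, and representation theory}, Birkh\"auser, 2008.

\bibitem[KR]{KR} V.~Kac and A.~Radul, {\em Quasifinite highest weight
modules over the Lie algebra of differential operators on the circle},
Comm. Math. Phys. {\bf 157} (1993), 429--457.

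\bibitem[KWY]{KWY} V.~Kac, W.~Wang and C.~Yan, {\em Quasifinite
representations of classical Lie subalgebras of $\mathcal W_{1+\infty}$},
Adv. Math. {\bf 139} (1998), 56--140.

\bibitem[Kn]{Kn} M.-A.~Knus, {\em Quadratic and Hermitian forms over
rings}, Grundlehren Math. Wiss. {\bf 294}, Springer, 1991.

\bibitem[MKV]{MKV} B.~Magurn, W.~van der Kallen and L.~Vaserstein,
{\em Absolute stable rank and Witt cancellation for noncommutative rings},
Invent. Math. {\bf 91} (1988), 525--542.

\bibitem[MR]{MR} J.~McConnell and J.~Robson, {\em Noncommutative Noetherian
rings}, Wiley, 1987.

\bibitem[Pa]{Pa} R.~Parimala, {\em Failure of a quadratic analogue of
Serre's conjecture}, Amer. J. Math. {\bf 100} (1978), 913--924.

\bibitem[Ra]{Ra} M.~Racine, {\em Primitive superalgebras with
superinvolution}, J. Algebra {\bf 206} (1998), 588--614.

\bibitem[SK]{SK} M.~Sato and M.~Kashiwara, {\em The determinant of matrices
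of pseudo-differential operators}, Proc. Japan Acad. {\bf 51} (1975),
17--19.

\bibitem[St]{St} J.~T.~Stafford, {\em Module structure of Weyl algebras},
J. London Math. Soc. (2) {\bf 18} (1978), 429--442.

\bibitem[We]{We} D.~Webber, {\em Ideals and modules of simple Noetherian
hereditary rings}, J. Algebra {\bf 16} (1970), 239--242.

\bibitem[Wi]{Wi} G.~Wilson, {\em Bispectral commutative ordinary
differential operators}, J. Reine Angew. Math. {\bf 442} (1993), 177--204.

\end{thebibliography}

\end{document}
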